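\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\EA}{\mathbf{E}_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The wetting transition of the membrane model in dimensions 2 and 3 is sharp and of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the membrane model above an attractive hard wall in two and three dimensions, near the critical strength $\eps_c$ of the attraction. Above $\eps_c$ the free energy is at least a power of $\eps-\eps_c$, and the mean height is at most a negative power. Everywhere below $\eps_c$ the attraction is irrelevant: under a small pressure $p$ the height obeys Helfrich's law of entropic repulsion with constants independent of $\eps$, and the density of contacts is $p^{1+o(1)}$. The proof uses neither the FKG inequality nor reflection positivity. It combines a Caccioppoli inequality for the discrete bilaplacian on the complement of an arbitrary contact set with an exchange of cubes between two independent membranes.
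\end{abstract}

\section{Introduction}
Let $n\in\{2,3\}$, let $\T=\T_N=(\Z/N\Z)^n$, and let $H(\psi)=\frac12\sum_x|\Delta\psi(x)|^2$, where $\Delta$ is the discrete Laplacian. The membrane model above a hard wall with pinning strength $\eps\ge0$ and pressure $p>0$ is the measure
\begin{equation}\label{e:model}
P_N^{\eps,p}(\mathrm d\psi)=\frac1{Z_{\T}^{\eps,p}}\exp\Big(-H(\psi)-p\sum_x\psi(x)\Big)\prod_{x\in\T}\nu_\eps(\mathrm d\psi(x)),
\end{equation}
where $\nu_\eps(\mathrm dt)=1_{t>0}\ud t+\eps\delta_0(\mathrm dt)$. The zeros of $\psi$ are called contacts. We are interested in the mean height and in the density of contacts,
\[
\ell_N(\eps,p)=E_N^{\eps,p}\psi(0),\qquad \rho_N(\eps,p)=P_N^{\eps,p}(\psi(0)=0).
\]
For a finite subset $D$ of $\Z^n$ or of $\T$, let $Z_D^{\eps,p}$ be the corresponding partition function for fields that vanish outside $D$. Unless $D=\T$, we may take $p=0$ here. The limit $F(\eps,p)=\lim|V|^{-1}\log Z_V^{\eps,p}$ along cubes $V\subset\Z^n$ exists (see Lemma~\ref{l:limit}). The free energy and the critical point are
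\[
f(\eps)=F(\eps,0)-F(0,0),\qquad \eps_c=\sup\{\eps\ge0\colon f(\eps)=0\}.
\]

The wall repels the membrane by restricting its fluctuations, while the atom of $\nu_\eps$ attracts it. For $n=2$ both effects have a long history in physics. Helfrich \cite{Helfrich} predicted that entropic repulsion alone leads to a height of order $p^{-1/3}$. Lipowsky and Leibler \cite{LL} predicted, by an approximate renormalisation group, that a short-range attraction leads to a wetting (or unbinding) transition at which the height diverges like a power of the distance to the critical point. They found an exponent close to $1$, which is supported by simulations \cite{LZ}. The transition is not expected to be described by a Gaussian field, and there is no small parameter.

The rigorous theory in the subcritical dimensions $n=2,3$ builds on the estimates of M\"uller and Schweiger \cite{MS} for the discrete bilaplacian, which were motivated by entropic repulsion. Buchholz, Deuschel, Kurt and Schweiger \cite{BDKS} used them to estimate the probability that the field is positive. For entropic repulsion in higher dimensions see \cite{Sakagawa03,Kurt}. Sakagawa studied the free energy between two hard walls \cite{Sakagawa12} and showed that without a wall any pinning gives a positive free energy \cite{Sakagawa18}. For $n\ge4$ much more is known about pinning without a wall \cite{BCK,Schweiger}. For $n=1$ Caravenna and Deuschel \cite{CD} proved by renewal theory that the wetting transition is of first order. For the gradient model, wetting was studied in \cite{BDZ,CV,Velenik}, and Giacomin and Lacoin \cite{GL} showed that for $n\ge3$ and a square-well potential the transition is of infinite order. An important tool for the gradient model is the FKG inequality, which is not available for membranes. We know of no rigorous result on \eqref{e:model} near its critical point.

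We prove the following.

\begin{theorem}\label{t:main}
Let $n=2$ or $n=3$ and $\gamma=\frac{4-n}{4+n}$. Then $0<\eps_c<3$, and there are $c,C>0$ depending only on $n$ such that the following holds with $\delta=|\eps-\eps_c|$.
\begin{itemize}
\item[i)] If $\eps_c<\eps\le4$ and $0<p\le1$, then for all sufficiently large $N$
\begin{align}
f(\eps)&\ge c\,\delta^{C},\label{e:finiteorder}\\
\ell_N(\eps,p)&\le C\delta^{-C}.\label{e:localised}
\end{align}
\item[ii)] If $0<\eps<\eps_c$ and $0<p\le c\,\delta^C$, then for all sufficiently large $N$
\begin{gather}
c\,p^{-\gamma}\le\ell_N(\eps,p)\le Cp^{-\gamma},\label{e:helfrich}\\
\frac{c\,\eps p}{|\log p|}\le\rho_N(\eps,p)\le Cp\Big(\frac{|\log p|}\delta\Big)^C,\label{e:contacts}\\
0\le F(\eps,p)-F(0,p)\le Cp\Big(\frac{|\log p|}\delta\Big)^C.\label{e:irrelevant}
\end{gather}
\end{itemize}
\end{theorem}

Part i) excludes an essential singularity: the critical exponents of the free energy and of the height, if they exist, are finite. Parts i) and ii) together exclude an intermediate phase. As $p\to0$, the height stays bounded if $\eps>\eps_c$, and it follows Helfrich's law for every $\eps<\eps_c$. Since $F(0,0)-F(0,p)$ is of order $p^{1-\gamma}$ by Lemma~\ref{l:hardwall}, estimate \eqref{e:irrelevant} shows that a subcritical attraction does not even change the prefactor of the leading term of the free energy.

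The theorem does not identify the exponents, and it does not decide whether the transition is continuous. Continuity is expected to depend on the shape of the wall potential \cite{Lipowsky}, so it is unlikely to follow from arguments as general as ours.

Both \eqref{e:finiteorder} and the bound $\eps_c>0$ come from a differential inequality.

\begin{theorem}\label{t:ode}
There are $c,C>0$ such that $f(\eps)\le C(\eps f'(\eps))^{1+c}$ at every $\eps\in(0,5)$ at which $f$ is differentiable.
\end{theorem}

\bigskip

The idea is to show that the contact set has positive dimension, uniformly up to the critical point. Suppose that two independent membranes each have a cluster of contacts of diameter $r$, with no other contact within distance $Kr$. At bounded cost we can move the cluster of the second membrane next to that of the first. The second membrane is then left close to the wall without touching it, which entropic repulsion makes unlikely when $K$ is large. Hence isolated clusters are rare on every scale, and the number of clusters of diameter $r$ is at most $Cr^{-\beta}$ times the number of contacts. We can therefore cut out the clusters and pack them densely into a smaller torus, at a cost per contact that is polynomially small in $r$. This gives one inequality, Proposition~\ref{p:packing}, which we use on both sides of $\eps_c$.

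To control these costs we need a regularity theory near the contact set. This set is arbitrary, so the boundary estimates of \cite{MS} do not apply. Instead we use that the field is non-negative. Non-negative functions satisfy a second order Hardy inequality on every domain, an observation which in the continuum goes back to Ancona \cite{Ancona}. We prove a discrete version by the maximal function method of \cite{Hajlasz,KM} and insert small powers of the distance as weights, as in \cite{Wannebo,Hajlasz}. Exchanging parts of two independent surfaces is reminiscent of Sheffield's cluster swapping \cite{Sheffield}, although our exchange relies on the Gaussian Markov decomposition rather than on an ordering. The use of a smooth shift to restore positivity is standard, see e.g.\ \cite{BDKS}.

\bigskip

Section~\ref{s:prelim} fixes notation. In Section~\ref{s:given} we condition on the contact set and prove the weighted Caccioppoli inequality. Section~\ref{s:free} contains the basic properties of the free energy. The exchange of cubes is constructed in Section~\ref{s:exchange} and applied to the contact set in Section~\ref{s:cluster}. In Section~\ref{s:proofs} we carry out the packing and prove the two theorems.

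\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
Throughout, $\eps\in[0,5]$, $p\in[0,1]$ and $N\ge100$. Constants $c,C>0$ depend only on $n$ unless a subscript indicates otherwise, and $a\asymp b$ means $cb\le a\le Cb$. The roughness exponent of the membrane is
\[
\zeta=2-\frac n2\in\Big\{1,\frac12\Big\},\qquad\text{so that}\quad\gamma=\frac\zeta{n+\zeta}.
\]
We write $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ and $|\nabla u|(x)=\sum_{y\sim x}|u(y)-u(x)|$, and $\nabla^ku$ denotes the collection of differences of order $k$. The $\ell^2$-norm is $\|\cdot\|$, and $\langle u,v\rangle=\sum\Delta u\,\Delta v$. Summation by parts gives $\|\nabla^2u\|=\|\Delta u\|$. We identify functions on $\T$ with periodic functions on $\Z^n$. Distances are $\ell^\infty$-distances, and a dyadic number is one of $1,2,4,\dots$

A cube of side $r$ is a translate $Q$ of $\{0,\dots,r-1\}^n$. The concentric cubes of side $3r$, $5r$ and $r-2$ are $3Q$, $5Q$ and $Q^-$. We call $Q\setminus Q^-$ the outer layer of $Q$, and we let $\partial Q$ be the set of points at distance $1$ or $2$ from $Q^-$. By $\pi_Q$ we denote the orthogonal projection of $\ell^2(Q)$ onto the affine functions. It satisfies $\max_Q|\pi_Qu|\le Cr^{-n}\sum_Q|u|$. By $h_Qu$ we denote the function which equals $u$ outside $Q^-$ and is biharmonic in $Q^-$. Its values in $Q$ depend only on $u|_{\partial Q}$, and $H(u)=H(h_Qu)+H(u-h_Qu)$.

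The Shannon entropy of a discrete random variable is denoted by $\Ent$. For a random set $B\subset\T$ with $E|B|=bN^n$, subadditivity and concavity give
\begin{equation}\label{e:entropy}
\Ent(B)\le N^nb\log(\ee/b).
\end{equation}

\subsection{Standard inequalities}
The first two estimates below follow from the continuous Sobolev--Poincar\'e and Morrey inequalities by interpolation, see \cite[Sections 2.2 and 4]{MS}. They require $n\le3$. If $Q$ has side $r\ge3$, then
\begin{equation}\label{e:sobolev}
\max_Q|u-\pi_Qu|\le Cr^2\Big(r^{-n}\sum_Q|\nabla^2u|^{7/4}\Big)^{4/7}.
\end{equation}
If also $r\le N/2$, then $v=u-\pi_Qu$ satisfies, for $x,y\in Q$,
\begin{equation}\label{e:morrey}
|v(x)|\le Cr^\zeta\|\Delta u\|,\qquad|v(x)-v(y)|\le Cr^\zeta\Big(\frac{|x-y|}r\Big)^{1/2}\|\Delta u\|.
\end{equation}
The same holds for $v=u$ if $u$ vanishes on $\T\setminus Q$.

If $\Delta^2h=0$ in $Q^-$ and $x\in Q$ has distance $s\ge4$ from the outer layer, then the interior estimates for elliptic difference equations \cite{TW} (compare \cite[Lemmas 3.1 and 5.1]{MS}) give
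\begin{equation}\label{e:interior}
|\nabla^kh(x)|\le Cs^{-k}\max_Q|h|,\qquad k\le4.
\end{equation}

Every $1$-Lipschitz function $g\colon\T\to[1,\infty)$ has a regularisation, that is, a smooth periodic $\tilde g\colon\R^n\to[c,\infty)$ with $\tilde g\asymp g$ on $\T$ and $|D^k\tilde g|\le C\tilde g^{1-k}$ for $k\le4$. It is constructed with a Whitney partition of unity, see \cite[Chapter VI, \S2]{Stein}.

\section{The field with a given contact set}\label{s:given}
\subsection{Definitions and basic properties}
Fix $A\subset\T$ and $p$, with $p>0$ if $A=\emptyset$. Let $\mu_A$ be the probability measure on $\{\psi=0\text{ on }A,\ \psi>0\text{ off }A\}$ with Lebesgue density $Z(A)^{-1}\exp(-H(\psi)-p\sum\psi)$, and let $\EA$ be its expectation. This is the law of $\psi$ under $P_N^{\eps,p}$ given that the contact set is $A$. We define
\begin{gather*}
m=\EA\psi,\qquad\varphi=\psi-m,\qquad d=1+\dist(\cdot,A),\\
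e=|\Delta m|^2+d^{-2}|\nabla m|^2+d^{-4}m^2 .
\end{gather*}
The force exerted by the wall at $x\notin A$ is $q(x)=Z(A\cup\{x\})/Z(A)$, and we set $q=0$ on $A$. If $X=X(\psi)$ is a Lipschitz vector field whose components in $A$ vanish, then integration by parts on the orthant gives
\begin{equation}\label{e:ibp}
\sum_xq(x)\,\mathbf E_{A\cup\{x\}}X(x)=\EA\Big(\langle\psi,X\rangle+p\sum_xX(x)-\diverg X\Big).
\end{equation}
In particular
\begin{equation}\label{e:pde}
\Delta^2m=q-p\quad\text{off }A.
\end{equation}
If $A=\emptyset$, then $m$ is constant and $q=p$, and we put $d=\infty$ and $e=0$.

The measure $\mu_A$ is log-concave, so Borell's lemma \cite{Borell} gives
\begin{equation}\label{e:borell}
\EA\psi(x)^2\le Cm(x)^2.
\end{equation}
Moreover, if a linear functional $l$ satisfies $|l(u)|\le b\|\Delta u\|$ for all $u$, then
\begin{equation}\label{e:BL}
\EA\ee^{l(\varphi)}\le\ee^{b^2/2}.
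\end{equation}
Indeed, every exponential tilt of $\mu_A$ by a multiple of $l$ has a log-concave density with respect to the Gaussian measure with Hamiltonian $H$. So $l$ has variance at most $b^2$ under each tilt by the Brascamp--Lieb inequality \cite{BL}. If $A=\emptyset$, one first integrates out the constant mode, which preserves log-concavity by Pr\'ekopa's theorem.

\begin{lemma}\label{l:fluct}
If $Q$ has side $r\in[3,N/2]$, then
\[
\EA\max_Q|\varphi-\pi_Q\varphi|^2+\EA\max_Q|\varphi-h_Q\varphi|^2\le Cr^{2\zeta}.
\]
\end{lemma}
\begin{proof}
Both $v=u-\pi_Qu$ and $v=u-h_Qu$ satisfy \eqref{e:morrey}. By \eqref{e:BL} the two processes, divided by $r^\zeta$, have sub-Gaussian values with parameter $C$ and sub-Gaussian increments with parameter $C(|x-y|/r)^{1/2}$. Dudley's chaining bound \cite{Dudley} gives the claim.
\end{proof}

\subsection{The force exerted by the wall}
\begin{lemma}\label{l:force}
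Let $Q$ have side $r\le N/10$, and let $\dist(Q,A)\ge r$. Then
\begin{equation}\label{e:forceupper}
\sum_Qmq\le C\Big(1+pr^{n+\zeta}+r^{-n-\zeta}\sum_{5Q}m\Big).
\end{equation}
If $r\ge4$ and $T\ge1$, then also
\begin{equation}\label{e:forcelower}
\mu_A\Big(\sum_{3Q}\psi\le Tr^{n+\zeta}\Big)\le\ee^{CT^2}r^\zeta\sum_{3Q}q.
\end{equation}
\end{lemma}
\begin{proof}
Choose $v$ with values in $[0,1]$ such that $v=1$ on $Q$, $v=0$ at distance at least $r/2$ from $Q$, and $|\nabla^kv|\le Cr^{-k}$ for $k\le4$.

\emph{Step 1: Proof of \eqref{e:forceupper}}\\
Let $l=\pi_{5Q}\varphi$ and $Y=\max_{5Q}|\varphi-l|$, and apply \eqref{e:ibp} to $X=v\,(Y-l)$. If $\psi(x)=0$, then $X(x)\ge-v(x)\varphi(x)=v(x)m(x)$. So the left-hand side of \eqref{e:ibp} is at least $\sum_Qmq$.

On the right-hand side we have $|\diverg X|\le\max_{5Q}|v-\pi_{5Q}v|+n+1\le C$. Since $l$ is centred, Lemma~\ref{l:fluct} gives $p\,\EA\sum X\le Cpr^{n+\zeta}$. Since $l$ is centred and affine, $\EA\langle\psi,vl\rangle=\EA\sum_{5Q}(\varphi-l)\Delta^2(vl)$. Therefore
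\[
|\EA\langle\psi,X\rangle|\le Cr^{-4}\,\EA\Big(Y\sum_{5Q}(\psi+|\varphi|)\Big)\le Cr^{\zeta-4}\sum_{5Q}m
\]
by Lemma~\ref{l:fluct} and \eqref{e:borell}. It remains to note that $\zeta-4=-n-\zeta$.

\emph{Step 2: Proof of \eqref{e:forcelower}}\\
Write $\psi=\psi_0+tv$, where $t$ is the minimum of $\psi/v$ on $\{v>0\}$. On the set where this minimum is attained at $x$, the field $\psi_0$ has contact set $A\cup\{x\}$ and $\mathrm d\psi=v(x)\ud t\ud\psi_0$. On the event in \eqref{e:forcelower} we have $t\le\min_Q\psi\le Tr^\zeta$. As $0\le\psi_0\le\psi$, we also have
\[
H(\psi)\ge H(\psi_0)+t\sum_{3Q}\psi_0\Delta^2v\ge H(\psi_0)-CT^2 .
\]
So the event has probability at most $Tr^\zeta\ee^{CT^2}\sum vq$.
\end{proof}

Without contacts, these two estimates give Helfrich's law.

\begin{lemma}\label{l:hardwall}
If $0<p\le c$ and $N\ge Cp^{-1/(n+\zeta)}$, then $\ell_N(0,p)\asymp p^{-\gamma}$.
\end{lemma}
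\begin{proof}
We have $A=\emptyset$, $q=p$ and $m=\ell_N(0,p)$. If $pr^{n+\zeta}$ is comparable to a sufficiently large constant, then the last term of \eqref{e:forceupper} can be absorbed on the left, and $m\le Cr^\zeta$. If $pr^{n+\zeta}$ is comparable to a sufficiently small constant, then the probability in \eqref{e:forcelower} with $T=1$ is at most $\frac12$, and $m\ge cr^\zeta$.
\end{proof}

\subsection{Hardy and Caccioppoli inequalities}
In this subsection $A\ne\emptyset$.

\begin{lemma}\label{l:hardy}
If $u\ge0$ on $\T$ and $u=0$ on $A$, then
\[
\sum\big(d^{-4}u^2+d^{-2}|\nabla u|^2\big)\le C\|\Delta u\|^2.
\]
\end{lemma}
\begin{proof}
Fix $x$, let $z\in A$ be closest to $x$, and let $Q$ be the cube of side $2d(x)+1$ centred at $z$. Put $l=\pi_Qu$ and $b=\max_Q|u-l|$. Then $l(z)\le b$ and $l\ge-b$ on $Q$. Thus $l(x)=2l(z)-l(2z-x)\le3b$ and $u(x)\le4b$. By \eqref{e:sobolev},
\[
d(x)^{-2}u(x)\le C\big(\mathcal M|\nabla^2u|^{7/4}\big)(x)^{4/7},
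\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\T$. Its boundedness on $\ell^{8/7}$ gives the estimate for the first term. Summation by parts gives $\sum d^{-2}|\nabla u|^2\le C\sum(d^{-2}u|\Delta u|+d^{-3}u|\nabla u|)$, and the estimate for the second term follows by Young's inequality.
\end{proof}

The next result says that $m$ behaves, on average, as if every Whitney cube of $\T\setminus A$ were a source of bounded energy.

\begin{proposition}\label{p:cacc}
There is $\alpha\in(0,\frac12]$, depending only on $n$, with the following properties.
\begin{itemize}
\item[i)] Let $\omega_r=\min(d/r,r/d)^\alpha$. For $1\le r\le R$,
\[
\sum\omega_re\le C\sum\omega_rd^{-n}+C\Big(\frac rR\Big)^\alpha\sum e+CpR^\zeta N^n.
\]
\item[ii)] For $k\ge\alpha$ we have $\sum d^ke\le C_k\sum\big(d^{k-\alpha}+p\,d^{k+\zeta}\big)$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: Testing the equation}\\
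We claim that there is $a=a(n)\in(0,1)$ with the following property. Let $w\ge0$ be a function and $b\ge0$ a number such that $|\nabla w|\le\bar w/d$ and $|\Delta w|\le\bar w/d^2$, where $\bar w=aw+b$. Then
\begin{equation}\label{e:cacc}
\sum w^2e\le C\sum w^2mq+Cb^2\sum e.
\end{equation}
The commutator $\mathcal Kv=\Delta(wv)-w\Delta v$ satisfies $|\mathcal Kv|\le\bar w(|\nabla v|/d+|v|/d^2)$. Let $u=wm$. With constants independent of $a$, the product rule gives
\begin{gather*}
|\Delta u|+d^{-1}|\nabla u|+d^{-2}u\le C(w+b)\sqrt e,\\
w^2e\le C\big(|\Delta u|^2+d^{-2}|\nabla u|^2+d^{-4}u^2\big)+C\bar w^2e,\\
\Delta m\,\Delta(w^2m)=|\Delta u|^2-\mathcal Km\,\Delta u+\Delta m\,\mathcal Ku.
\end{gather*}
Since $u\ge0$, Lemma~\ref{l:hardy} applies, and we obtain
\[
\sum w^2e\le C\langle m,w^2m\rangle+C\sum\bar w(w+b)e.
\]
By \eqref{e:pde} we have $\langle m,w^2m\rangle\le\sum w^2mq$. Also $\bar w(w+b)\le2aw^2+2b^2/a$. So \eqref{e:cacc} holds if $a$ is small.

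\emph{Step 2: The force term}\\
For $x\notin A$ let $Q_x=x+\{0,\dots,\lceil d(x)/100\rceil-1\}^n$. Lemma~\ref{l:force} applies to $Q_x$, and $d\asymp d(x)$ on $5Q_x$. Every $y\notin A$ lies in at least $cd(y)^n$ of the cubes $Q_x$, and every $y\in\T$ lies in at most $Cd(y)^n$ of the cubes $5Q_x$. Let $\omega$ be a weight with $\omega\asymp\omega(x)$ on each $5Q_x$, and let $R\in[1,\infty]$. We multiply \eqref{e:forceupper} by $\omega(x)d(x)^{-n}$ and sum over all $x\notin A$ with $d(x)\le CR$. As $d^{-n-\zeta}m\le d^{-n/2}\sqrt e$, this yields
\begin{equation}\label{e:forcesum}
\sum_{d\le R}\omega mq\le C\sum_{d\le CR}\omega\big(d^{-n}+p\,d^\zeta+d^{-n/2}\sqrt e\big).
\end{equation}

\emph{Step 3: Choice of the weights}\\
For i) let $w_0=(\tilde d/r+r/\tilde d)^{-\alpha/2}$ and $w=w_0\,\chi(\tilde d/R)$, where $\chi$ is a smooth cut-off function which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $w_0^2\asymp\omega_r$, and $|D^j\log w_0|\le C\alpha\tilde d^{-j}$ for $j=1,2$. If $\alpha$ is small, Step 1 applies with $b=C(r/R)^{\alpha/2}$, and $w_0\le w+b$. Now i) follows from \eqref{e:cacc} and \eqref{e:forcesum}, where we absorb the term containing $\sqrt e$ by Young's inequality.

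For ii) let $g(x)=\max_y(Kd(y)-|x-y|)$ with $K\ge1$. This function is $1$-Lipschitz and $g\ge Kd$. The weight $w=\tilde g^{(k-\alpha)/2}\tilde d^{\alpha/2}$ satisfies $|D^j\log w|\le C(\alpha+k/K)\tilde d^{-j}$ for $j=1,2$. So Step 1 applies with $b=0$ if $\alpha=\alpha(n)$ is small and $K=K(k)$ is large. As before we get
\[
\sum d^ke\le C_k\sum w^2(d^{-n}+p\,d^\zeta)\le C_k\sum\big(g^{k-\alpha}+p\,g^{k+\zeta}\big).
\]
If $g(x)>t$, then $|x-y|<Kd(y)$ for some $y$ with $d(y)>t/K$, and $d>t/(2K)$ within distance $d(y)/2$ of $y$. Vitali's covering lemma gives $|\{g>t\}|\le C_k|\{d>t/(2K)\}|$ for all $t>0$. We may therefore replace $g$ by $d$.
\end{proof}

\section{The free energy}\label{s:free}
Under the measure with partition function $Z_D^{\eps,p}$, the scaling $\psi\mapsto t\psi$ for a fixed contact set shows that
\begin{equation}\label{e:virial}
E\Big(\|\Delta\psi\|^2+p\sum\psi\Big)\le|D|.
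\end{equation}
If $B\subset D$, we can add independent uniform values in $(0,1)$ at the sites of $B$ to a field on $D\setminus B$. Jensen's inequality and \eqref{e:virial} then give
\begin{equation}\label{e:release}
Z_D^{\eps,p}\ge\exp\big(-C\sqrt{|B||D|}\big)Z_{D\setminus B}^{\eps,p}.
\end{equation}
The next lemma is a partial converse. We fix $\sigma=\alpha/40$.

\begin{lemma}\label{l:cut}
Let $D$ be a torus or a cube. Consider at most $2^n$ cubes $Q_i$ of side $L\ge C$, and let $B=D\cap\bigcup\partial Q_i$ and $U=\bigcup3Q_i$. The contribution of the event
\[
\Omega=\Big\{\sum_U|\Delta\psi|^2\le L^{n+2\sigma},\ \sum_U\psi^2\le L^{n+4-20\sigma}\Big\}
\]
to $Z_D^{\eps,p}$ is at most $\exp(CL^{n-\sigma})Z_{D\setminus B}^{\eps,p}$. This remains true if contacts in a given subset of $D\setminus B$ are forbidden on both sides.
\end{lemma}
\begin{proof}
Let $t=L^{1-2\sigma}$. Choose $\chi$ with values in $[0,1]$ which is $0$ on $\bigcup\partial Q_i$, at least $L^{-2}$ elsewhere and $1$ at distance at least $t$ from $\bigcup\partial Q_i$, and which satisfies $|\nabla^k\chi|\le Ct^{-k}$ for $k\le2$. On $\Omega$, summation by parts with a cut-off function bounds the sum of $|\nabla\psi|^2$ over the points within distance $L/2$ of the cubes by
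\[
C\Big(\sum_U\psi^2\Big)^{1/2}\Big(\sum_U|\Delta\psi|^2\Big)^{1/2}+CL^{-2}\sum_U\psi^2\le CL^{n+2-9\sigma}.
\]
Hence $\|\Delta(\chi\psi)-\chi\Delta\psi\|^2\le CL^{n-5\sigma}$, and so $H(\chi\psi)\le H(\psi)+CL^{n-\sigma}$. The map $\psi\mapsto\chi\psi$ decreases $\sum\psi$ and preserves the contacts outside $B$. In the variables outside $B$ its Jacobian is at least $\exp(-CtL^{n-1}\log L)$. The integration over the variables in $B$ contributes a factor of at most $\nu_\eps([0,L^4])^{|B|}$.
\end{proof}

For a cube $Q\subset\Z^n$ of side $L\ge3$ we put $z_L(\eps,p)=L^{-n}\log Z_{Q^-}^{\eps,p}$.

\begin{lemma}\label{l:limit}
The limit $F(\eps,p)=\lim_Lz_L(\eps,p)$ exists, is bounded, and is continuous in $p$ at $p=0$. For $p>0$ it equals $\lim_NN^{-n}\log Z_{\T_N}^{\eps,p}$. Moreover $\eps_c\le\sqrt{2\pi}$ and
\begin{equation}\label{e:rate}
|z_L(\eps,0)-F(\eps,0)|\le CL^{-\sigma}.
\end{equation}
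\end{lemma}
\begin{proof}
For finite $D\subset\Z^n$ the map $\psi\mapsto(\Delta\psi(x-e_1))_{x\in D}$, where $e_1$ is the first unit vector, is triangular with unit diagonal. So $Z_D^{0,0}\le(2\pi)^{|D|/2}$, and $\eps^{|D|}\le Z_D^{\eps,p}\le(\eps+\sqrt{2\pi})^{|D|}$. This gives $\eps_c\le\sqrt{2\pi}$ and, together with \eqref{e:release} for $B=D$, also $|z_L|\le C$.

Fill a large cube or torus $D$ with disjoint cubes $Q_i$ of side $L$. The sets $Q_i^-$ have mutual distance at least $3$, so they do not interact. By \eqref{e:release},
\[
\liminf|D|^{-1}\log Z_D^{\eps,p}\ge z_L(\eps,p)-CL^{-1/2}.
\]
This proves the existence of $F$, the lower bound for the torus and one half of \eqref{e:rate}. It also proves the continuity at $p=0$, because $z_L$ is continuous and $F$ is non-increasing in $p$.

On $\T_N$ with $p>0$, we have $\|\Delta\psi\|^2+p\sum\psi\le2N^n$ with probability at least $\frac12$. In that case \eqref{e:morrey} on cubes of side $\lfloor\sqrt N\rfloor$ gives $\max\psi\le C_pN^{7/4}$, and hence $\sum\psi^2\le C_pN^{n+7/4}$. Lemma~\ref{l:cut} with one cube of side $N$ gives the upper bound for the torus.

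Finally let $p=0$, and regard $Q^-$ as a subset of a torus of side $100L$. Conditionally on its contacts, the field on $Q^-$ has law $\mu_A$ for a set $A\supset\T\setminus Q^-$. Proposition~\ref{p:cacc} ii) with $k=\alpha$ and \eqref{e:borell} give
\begin{equation}\label{e:boxheight}
E\sum\psi^2\le CL^{n+4-\alpha}.
\end{equation}
We use this for a cube of side $2L$ and apply Lemma~\ref{l:cut} to its $2^n$ subcubes of side $L$. For large $L$ the event $\Omega$ has probability at least $\frac12$. So $z_{2L}(\eps,0)\le z_L(\eps,0)+CL^{-\sigma}$, and iteration gives the other half of \eqref{e:rate}.
\end{proof}

Let $\Phi_N(\eps,p)=N^{-n}\log(Z_\T^{\eps,p}/Z_\T^{0,p})\ge0$. As a function of $\log\eps$ it is convex, with derivative $\rho_N$. Similarly, $N^{-n}\log Z_\T^{\eps,p}$ is convex in $p$, with derivative $-\ell_N$. Lemmas~\ref{l:hardwall} and~\ref{l:limit} imply
\begin{equation}\label{e:Phi}
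\lim_{p\to0}\lim_{N\to\infty}\Phi_N(\eps,p)=f(\eps),\qquad\lim_{N\to\infty}\Phi_N(\eps,p)\le f(\eps)+Cp^{1-\gamma}\quad\text{for }p\le c.
\end{equation}

From now on $\eps,p>0$. We write $P$ and $E$ for $P_N^{\eps,p}$ and its expectation, and
\[
\rho=\rho_N(\eps,p),\qquad\Lambda=\log(\ee/\rho).
\]
The contact set $A$ is now random, and $m$, $q$, $d$, $e$ are translation invariant random fields determined by $A$.

\begin{lemma}\label{l:global}
We have $\Phi_N(\eps,p)+\frac12E|\Delta m(0)|^2\le\rho\log\eps+C\Lambda\rho$. In particular $\Phi_N(\eps,p)+Ee(0)\le C\Lambda\rho$.
\end{lemma}
\begin{proof}
Fix $A$ and let $m=\EA\psi$. The mean of $\mu_\emptyset$ is constant, so \eqref{e:BL} gives $\mathbf E_\emptyset\ee^{\langle\psi,m\rangle}\le\ee^{\|\Delta m\|^2/2}$. Let $\tau$ be uniform on $(0,1)^A$ and zero off $A$. We restrict the integral to fields with values in $(0,1)$ on $A$ and use Jensen's inequality to get
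\begin{align*}
Z(\emptyset)\mathbf E_\emptyset\ee^{\langle\psi,m\rangle}&\ge Z(A)\,\mathbf E_\tau\EA\exp\Big(\langle\psi+\tau,m\rangle-\langle\psi,\tau\rangle-H(\tau)-p\sum\tau\Big)\\
&\ge Z(A)\exp\big(\|\Delta m\|^2-C|A|\big).
\end{align*}
So the contact set equals $A$ with probability at most
\[
\eps^{|A|}\exp\big(C|A|-\tfrac12\|\Delta m\|^2-N^n\Phi_N(\eps,p)\big).
\]
Take logarithms and expectations, and use \eqref{e:entropy}. The second claim follows by Lemma~\ref{l:hardy}.
\end{proof}

\section{Exchange of cubes}\label{s:exchange}
In this section cubes have side $r$, tori have side at least $10r$, and $10\le t\le r/10$. The frame $\Gamma_t(Q)$ is the set of points within distance $4t$ of the outer layer of $Q$, and $Q\setminus\Gamma_t(Q)$ is the core of $Q$. We fix two cut-off functions $\eta,\theta$ with values in $[0,1]$ and $|\nabla^k\eta|+|\nabla^k\theta|\le Ct^{-k}$ for $k\le4$. The function $\eta$ vanishes outside $Q$ and within distance $t$ of the outer layer, and it is $1$ at the points of $Q$ at distance at least $2t$ from that layer. The function $\theta$ is $1$ within distance $2t$ of the outer layer and $0$ beyond distance $3t$.

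The cost of an exchange is measured by the seminorm
\[
\|u\|_Q=r^{-\zeta}\max_Q|h_Qu|+r^{-n-\zeta}\sum_{3Q}|u|.
\]

\begin{lemma}\label{l:size}
If $|u|\le r^{-2}$, then $\|u\|_Q\le C$. For every $A$,
\[
\EA\|\psi\|_Q^2\le C+Cr^{-4}\sum_{3Q}m^2+C\sum_{\Gamma_t(Q)}\big(|\Delta m|^2+t^{-2}|\nabla m|^2+t^{-4}m^2\big).
\]
\end{lemma}
\begin{proof}
On $Q$ we have $h_Qu=h_Q(\theta u)$. The latter function vanishes outside $3Q$, and its energy is at most $H(\theta u)$. By \eqref{e:morrey},
\[
r^{-2\zeta}\max_Q|h_Qu|^2\le C\sum_{\Gamma_t(Q)}\big(|\Delta u|^2+t^{-2}|\nabla u|^2+t^{-4}u^2\big).
\]
This gives the first claim and the required bound for $h_Qm$. Next write $h_Q\varphi=(h_Q\varphi-\varphi)+(\varphi-\pi_Q\varphi)+\pi_Q\varphi$ on $Q$. Lemma~\ref{l:fluct} controls the first two terms. The third term and $\sum_{3Q}\psi$ are controlled by \eqref{e:borell}, since $n+2\zeta=4$.
\end{proof}

\begin{lemma}\label{l:exchange}
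Let $Q_1,\dots,Q_k$ be disjoint cubes in a torus $\T$, let $Q'_1,\dots,Q'_k$ be disjoint cubes in a torus $\T'$, and let $T_1,\dots,T_k\ge1$. There is a bijection $(\psi,\psi')\mapsto(\tilde\psi,\tilde\psi')$ of $\R^\T\times\R^{\T'}$ with the following properties.
\begin{itemize}
\item[i)] It exchanges the values on the cores of $Q_i$ and $Q_i'$, and it changes no value outside the cores and frames. For any $\eps$ it preserves the product measure whose factors are Lebesgue measure at the sites of the frames and $\nu_\eps$ at all other sites.
\item[ii)] Suppose that $\psi,\psi'$ are positive on the frames and that $\|\psi\|_{Q_i}\le T_i$ and $\|\psi'\|_{Q'_i}\le T_i$ for all $i$. Then $\tilde\psi,\tilde\psi'$ are positive on the frames, and
\begin{gather*}
H(\tilde\psi)+H(\tilde\psi')\le H(\psi)+H(\psi')+C\Big(\frac rt\Big)^4\sum_iT_i^2,\\
\sum|\tilde\psi-\psi|+\sum|\tilde\psi'-\psi'|\le Cr^{n+\zeta}\sum_iT_i.
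\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: Construction}\\
Identify $3Q_i$ with $3Q_i'$ by translation, and let $\eta_i,\theta_i$ be the cut-off functions for $Q_i$. On $Q_i$ define $u_i=\psi-h_{Q_i}\psi$, $u_i'=\psi'-h_{Q'_i}\psi'$ and $g_i=h_{Q_i}\psi-h_{Q_i'}\psi'$, and extend these functions by zero. Put
\begin{align*}
\hat\psi&=\psi+\sum_i(u_i'-u_i-\eta_ig_i),&\tilde\psi&=\hat\psi+2r^\zeta\sum_iT_i\theta_i,\\
\hat\psi'&=\psi'+\sum_i(u_i-u'_i+\eta_ig_i),&\tilde\psi'&=\hat\psi'+2r^\zeta\sum_iT_i\theta_i.
\end{align*}
On $Q_i$ this means
\begin{equation}\label{e:onQ}
\hat\psi=\psi'+(1-\eta_i)g_i,\qquad\hat\psi'=\psi-(1-\eta_i)g_i.
\end{equation}
The functions $g_i$ depend only on values outside all the sets $Q_j^-$ and $(Q_j')^-$. So the map first exchanges the coordinates in these sets, then translates some of them by functions of the remaining coordinates, and finally adds a fixed vector. Only coordinates in the frames are translated, and no frame meets a core. This proves i).

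\emph{Step 2: Estimates}\\
We have $|g_i|\le2T_ir^\zeta$, and $\theta_i=1$ at all points of $Q_i$ where $\eta_i\ne1$. So \eqref{e:onQ} gives the positivity and the $\ell^1$-estimate. The functions $u_i$ and $\psi-\sum u_i$ are mutually orthogonal for $\langle\cdot,\cdot\rangle$, and the same holds for the corresponding decompositions of $\psi'$, $\hat\psi$ and $\hat\psi'$. Therefore
\[
H(\hat\psi)+H(\hat\psi')-H(\psi)-H(\psi')=\sum_i\langle u_i-u_i'+\eta_ig_i,\eta_ig_i\rangle.
\]
By \eqref{e:interior} we have $|\Delta^2(\eta_ig_i)|\le Ct^{-4}T_ir^\zeta$, while the $\ell^1$-norm of $u_i-u_i'+\eta_ig_i$ is at most $CT_ir^{n+\zeta}$. So the $i$-th term is at most $C(r/t)^4T_i^2$. Likewise $|\Delta^2\theta_i|\le Ct^{-4}1_{3Q_i}$. Hence adding the last terms increases the energy by at most $C(r/t)^4\sum T_iT_j$, where the sum runs over the pairs with $3Q_i\cap3Q_j\neq\emptyset$ or $3Q'_i\cap3Q'_j\neq\emptyset$. Each index occurs in at most $C$ such pairs.
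\end{proof}

\section{Clustering of the contact set}\label{s:cluster}
Let $\mathcal N(r)$ be the least number of sets of diameter at most $r$ into which $A$ can be partitioned. Define
\[
a_r=N^{-n}E\mathcal N(r),\qquad\mathcal E_r=E\big[\omega_r(0)\big(e(0)+d(0)^{-n}\big)\big],
\]
where the integrand is $0$ if $A=\emptyset$. Then $a_r\le\rho$, and $a_r$ is non-increasing in $r$. We call $r\ge1$ admissible if
\begin{equation}\label{e:admissible}
r\le r_*:=\Lambda^{-1/2}(\rho/p)^{\alpha/4}.
\end{equation}
On admissible scales the pressure is negligible. In particular $p\le\rho r^{-8}$ and $r\le1/p$.

\begin{proposition}\label{p:cluster}
There is $\beta=\beta(n)\in(0,1)$ such that, for $N\ge10^4/p$ and every admissible dyadic $r$,
\[
a_r+\mathcal E_r\le C\rho r^{-\beta}.
\]
\end{proposition}
\begin{proof}
All scales $r$, $s$ and $K$ in this proof are dyadic. Let
\[
S_r=r^{-\alpha}\rho+\sum_{s\le r}\Big(\frac sr\Big)^\alpha a_s.
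\]
Since $a_s$ is non-increasing, $S_{Kr}\le CS_r$ uniformly in $K$.

\emph{Step 1: The energy is controlled by the number of clusters}\\
We claim that
\begin{equation}\label{e:ES}
\mathcal E_r\le CS_r\quad\text{if $r$ is admissible.}
\end{equation}
There are at most $Cs^n\mathcal N(s)$ points with $d\le2s$. So $E[\omega_r(0)d(0)^{-n}]\le CS_r$. Now use Proposition~\ref{p:cacc} i) with $R=(\rho/p)^{1/2}\ge r$, together with Lemma~\ref{l:global}. The two error terms $(r/R)^\alpha\Lambda\rho$ and $pR^\zeta$ are at most $r^\alpha r_*^{-2}\rho\le r^{-\alpha}\rho$. This proves \eqref{e:ES}.

\emph{Step 2: Islands}\\
Let $K\ge10^3$ be large, and suppose that $Kr$ is admissible. An island is a non-empty subset of $A$ of diameter at most $r$ whose distance from the rest of $A$ exceeds $Kr$. Let $I$ be the number of islands, and let $\mathcal I$ be the event that an island meets $[0,r)^n$. Then $N^{-n}EI\le r^{-n}P(\mathcal I)$.

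Consider the cubes $Q'=[-50r,50r)^n\cap\Z^n$ and $Q=Q'+200re_1$, and take $t=10r$. On $\mathcal I$ the island lies in the core of $Q'$, and there is no other contact in $3Q\cup3Q'$. Moreover $d\le Cr$ on $3Q\cup3Q'$, and $d\ge r$ on $Q$ and on both frames. So Lemma~\ref{l:size} gives, on $\mathcal I$,
\[
\EA\big(\|\psi\|_Q^2+\|\psi\|_{Q'}^2\big)\le C\sum_{3Q\cup3Q'}\omega_r(e+d^{-n}).
\]
For $T\ge1$ let $\mathcal G=\mathcal I\cap\{\|\psi\|_Q\le T,\ \|\psi\|_{Q'}\le T\}$. Chebyshev's inequality gives
\begin{equation}\label{e:bad}
P(\mathcal I\setminus\mathcal G)\le CT^{-2}r^n\mathcal E_r.
\end{equation}

\emph{Step 3: Moving an island to a second membrane}\\
Let $\psi,\psi'\in\mathcal G$. We apply Lemma~\ref{l:exchange} to the cube $Q$ for $\psi$ and the cube $Q'$ for $\psi'$. The field $\tilde\psi$ still has a contact in $[0,r)^n$, and this event has probability at most $Cr^na_r$. The field $\tilde\psi'$ has lost its island, and it belongs to the event
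\[
\mathcal L=\Big\{d\ge\frac{Kr}2\text{ on }3Q',\ \sum_{3Q'}\psi\le CTr^{n+\zeta}\Big\}.
\]
Since $pr^{n+\zeta}\le1$, the map decreases the density of $P\otimes P$ by at most a factor $\ee^{CT^2}$. Hence
\begin{equation}\label{e:square}
P(\mathcal G)^2\le\ee^{CT^2}r^na_rP(\mathcal L).
\end{equation}

\emph{Step 4: Entropic repulsion away from the contacts}\\
By \eqref{e:forcelower} and translation invariance,
\[
P(\mathcal L)\le\ee^{CT^2}r^{n+\zeta}E\big[q(0);\,d(0)\ge Kr/2\big].
\]
Let $R=Kr$. If $A\neq\emptyset$, let $\chi$ be a fixed smooth function of $\tilde d/R$, with values in $[0,1]$, which is $1$ where $d\ge R/2$ and $0$ where $d\le cR$. For large $K$ it vanishes on $A$. We test \eqref{e:pde} with $\chi$ and obtain
\[
\sum\chi q\le pN^n+CR^{-4}\sum_{d\asymp R}m\le pN^n+CR^{-\zeta}\sum\omega_R(e+d^{-n}).
\]
If $A=\emptyset$, then $q=p$. Using \eqref{e:ES} and $pr^\zeta\le\rho(Kr)^{-8}r^\zeta\le K^{-\zeta}S_r$, we conclude that
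\begin{equation}\label{e:low}
P(\mathcal L)\le\ee^{CT^2}r^n\big(pr^\zeta+K^{-\zeta}\mathcal E_{Kr}\big)\le\ee^{CT^2}K^{-\zeta}r^nS_r.
\end{equation}
The estimates \eqref{e:ES}--\eqref{e:low} give
\[
N^{-n}EI\le\big(CT^{-2}+\ee^{CT^2}K^{-\zeta/2}\big)S_r.
\]
Let $C_1=1+\sum_{j\ge0}2^{-j\alpha/2}$. We fix first $T$ and then $K$ so that the right-hand side is at most $S_r/(4C_1)$.

\emph{Step 5: Iteration}\\
Take a partition of $A$ which realises $\mathcal N(r)$, and join two of its sets if their distance is at most $Kr$. The isolated vertices of this graph are islands. The other vertices can be partitioned into stars with at least two vertices each, and the union of the sets in a star has diameter at most $(2K+3)r$. Thus $\mathcal N(4Kr)\le\frac12\mathcal N(r)+I$, and
\[
a_{4Kr}\le\frac12a_r+\frac{S_r}{4C_1}.
\]
Choose $\beta\in(0,\alpha/2]$ with $(4K)^\beta\le\frac43$. We show by induction that $a_s\le\frac43\rho s^{-\beta}$ for admissible $s$. This is clear for $s\le4K$. If it holds for all $s\le r$, then $S_r\le\frac43C_1\rho r^{-\beta}$. If moreover $4Kr$ is admissible, it follows that $a_{4Kr}\le\rho r^{-\beta}\le\frac43\rho(4Kr)^{-\beta}$. This completes the induction, and the bound for $\mathcal E_r$ follows from \eqref{e:ES}.
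\end{proof}

\section{Proof of the main theorems}\label{s:proofs}
\subsection{Packing the contacts into a smaller torus}
\begin{proposition}\label{p:packing}
Let $\kappa=\beta/50$. For $\eps,\eps'\in(0,5]$, $p\in(0,1]$ and every admissible dyadic $r$,
\[
\Phi_N(\eps,p)+\rho\log\frac{\eps'}\eps\le r^n\rho f(\eps')+C\Lambda\rho r^{-\kappa}+o(1).
\]
Here $o(1)\to0$ as $N\to\infty$ for fixed $\eps,\eps',p$.
\end{proposition}
\begin{proof}
For bounded $r$ this follows from Lemma~\ref{l:global}, so we assume that $r$ is large. Since $r\le1/p$, the terms $o(\cdot)$ may depend on $r$. Let $M=r^{\beta/25}$, $t=r/M$ and $p'=r^{-n-\zeta}$. Note that $p\le p'$.

\emph{Step 1: Set-up}\\
Fix a grid of $\lfloor N/r\rfloor^n$ disjoint cubes of side $r$ in $\T$, together with an ordering of them. Sample $\psi$ from $P$, and suppose that $k_0$ of the cubes meet $A$. Let $k=\lfloor k_0^{1/n}\rfloor^n$ if $k_0\ge N$, and $k=0$ otherwise. Let $Q_1,\dots,Q_k$ be the first $k$ cubes that meet $A$, and let $B$ be the set of contacts which do not lie in the core of one of them. The frames of the grid cover a fraction of at most $C/M$ of $\T$, and $k_0-k\le CN^{n-1}$. Therefore
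\begin{equation}\label{e:kB}
Ek\le\min(\rho,Ca_r)N^n,\qquad E|B|\le\big(C\rho/M+o(1)\big)N^n.
\end{equation}

Given $A$, we sample two further fields, independently of each other and of $\psi$. The field $\tau$ is uniform on $(0,r^{-2})^B$ and zero off $B$. The field $\psi'$ has law $P_{N'}^{0,p'}$, where $N'=rk^{1/n}$. We partition $\T_{N'}$ into cubes $Q'_1,\dots,Q_k'$ of side $r$. If $k=0$, then $\psi'$ and all terms referring to it are omitted. Define
\[
T_i=\big\lceil1+\|\psi+\tau\|_{Q_i}+\|\psi'\|_{Q_i'}\big\rceil,\qquad\mathcal D=\big((Q_i)_{i\le k},\,B,\,(T_i)_{i\le k}\big).
\]

\emph{Step 2: The exchange}\\
Let $W=H(\psi+\tau)-H(\psi)+p\sum\tau$. For a large constant $C_2$ put
\begin{align*}
X={}&N^n\Phi_N(\eps,p)-(N')^n\Phi_{N'}(\eps',p')+|A|\log\frac{\eps'}\eps\\
&-|B|\log(\eps'r^2)-W-C_2M^4\sum_iT_i^2.
\end{align*}
Fix a value $D$ of $\mathcal D$. On $\{\mathcal D=D\}$ the pair $(\psi+\tau,\psi')$ determines $\psi$ and $\tau$. With respect to the product of the measures $\nu_1$, it has the density
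\[
\frac{\eps^{|A|}r^{2|B|}}{Z_{\T_N}^{\eps,p}Z_{\T_{N'}}^{0,p'}}\exp\Big(-H(\psi)-p\sum\psi-H(\psi')-p'\sum\psi'\Big).
\]
We apply Lemma~\ref{l:exchange} to this pair. The first field of the image is positive everywhere. The second is non-negative and has exactly $|A|-|B|$ contacts. By part ii) of the lemma, $\ee^X$ times the density above is at most the density of $P_N^{0,p}\otimes P_{N'}^{\eps',p'}$ at the image. By part i) it follows that $E[\ee^X;\mathcal D=D]\le1$. Jensen's inequality gives $E[X\mid\mathcal D=D]\le-\log P(\mathcal D=D)$, and thus
\begin{equation}\label{e:XEnt}
EX\le\Ent(\mathcal D).
\end{equation}

\emph{Step 3: The error terms}\\
By Lemma~\ref{l:hardwall} and Lemma~\ref{l:size} with $r/10$ in place of $t$, the conditional expectation of $\|\psi'\|_{Q'_i}^2$ given $A$ is bounded. Also $\|\tau\|_{Q_i}\le C$. For $\psi$ we use Lemma~\ref{l:size} with $s=r^{1-\beta/5}$ in place of $t$. Since $d\le Cr$ on $3Q_i$, we have $s^{-2}|\nabla m|^2+s^{-4}m^2\le C(r/s)^4\omega_re$ there. The frames $\Gamma_s$ of the grid form a deterministic set of density at most $Cs/r$. So Proposition~\ref{p:cluster} and Lemma~\ref{l:global} give
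\[
N^{-n}E\sum_iT_i^2\le Ca_r+C\Big(\frac rs\Big)^4\mathcal E_r+C\frac srE|\Delta m(0)|^2\le C\Lambda\rho M^{-5}.
\]
By conditioning on $A$ and using \eqref{e:kB} and Lemma~\ref{l:global}, we get
\[
EW\le C\big(E|B|\,E\|\Delta m\|^2\big)^{1/2}+CE|B|\le\big(C\Lambda\rho M^{-1/2}+o(1)\big)N^n.
\]
Given $k$, the entropy of the positive integers $T_i$ is at most the expectation of their sum, because $\sum_{j\ge1}\ee^{-j}\le1$. We apply \eqref{e:entropy} to $B$ and to the set of first points of the cubes $Q_i$, and find
\[
\Ent(\mathcal D)+E|B|\log(\eps'r^2)\le\big(C\rho M^{-1}(\Lambda+\log r)+o(1)\big)N^n.
\]
Finally, either $k=0$ or $N'\ge N^{1/n}$. As $(p')^{1-\gamma}=r^{-n}$, it follows from \eqref{e:Phi} and \eqref{e:kB} that
\[
E\big[(N')^n\Phi_{N'}(\eps',p')\big]\le\big(r^n\rho f(\eps')+Ca_r+o(1)\big)N^n.
\]
We insert these four estimates into \eqref{e:XEnt} and note that $M^{-1/2}=r^{-\kappa}$.
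\end{proof}

\subsection{Lower bound for the free energy}
\begin{proof}[Proof of Theorem~\ref{t:ode}]
Let $\varrho=\eps f'(\eps)$. By \eqref{e:Phi} and convexity in $\log\eps$, the upper and lower limits of $\rho_N(\eps,p)$ as $N\to\infty$ both tend to $\varrho$ as $p\to0$. If $\varrho=0$, then $f(\eps)=0$ by Lemma~\ref{l:global}. If $\varrho\ge\frac12$, the claim holds because $f$ is bounded.

In the remaining case let $r$ be the largest dyadic number with $r^n\varrho\le\frac12$. It is admissible for small $p$ and large $N$. Proposition~\ref{p:packing} with $\eps'=\eps$ gives, in the limit,
\[
f(\eps)\le\tfrac12f(\eps)+C\varrho^{1+\kappa/n}\log(\ee/\varrho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $\eps_c>0$ and of \eqref{e:finiteorder}]
The function $g(\lambda)=f(\ee^\lambda)$ is convex, and it is positive for $\ee^\lambda>\eps_c$. Theorem~\ref{t:ode} says that there is $b=b(n)>0$ with $(g^b)'\ge c$ almost everywhere on $(\log\eps_c,\log5)$. Hence $f(\eps)^b\ge c\log(\eps/\eps_1)$ whenever $\eps_c<\eps_1<\eps\le4$. Let $\eps_1\downarrow\eps_c$. Since $f$ is finite, we get $\eps_c>0$ and $f(\eps)^b\ge c(\eps-\eps_c)$.
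\end{proof}

\subsection{The wet phase}
\begin{proof}[Proof of Theorem~\ref{t:main} ii)]
\emph{Step 1: Upper bounds for the contacts and the free energy}\\
Let $0<p\le1$. We claim that for large $N$
\begin{equation}\label{e:wet}
\rho+\Phi_N(\eps,p)\le Cp\Big(\frac{\log(\ee/p)}\delta\Big)^C.
\end{equation}
By Lemma~\ref{l:global} it suffices to bound $\rho$, and we may assume $\rho\ge p$. Then $\Lambda\le\log(\ee/p)$. We apply Proposition~\ref{p:packing} with $\eps'=\eps_c$. By continuity $f(\eps_c)=0$, and $\log(\eps_c/\eps)\ge\delta/3$. For large $N$ the term $o(1)$ is at most $\delta p/6$. So every admissible dyadic $r$ satisfies $r^\kappa\le C\Lambda/\delta$. Hence $r_*\le C(\Lambda/\delta)^{1/\kappa}$, and \eqref{e:admissible} gives \eqref{e:wet}. This proves \eqref{e:irrelevant} and the upper bound in \eqref{e:contacts}.

\emph{Step 2: Lower bound for the contacts}\\
The definition of $q$ gives $Eq(0)=\rho/\eps$, and $E\Delta^2m(0)=0$ by translation invariance. By \eqref{e:pde} and Lemma~\ref{l:global},
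\[
p(1-\rho)=\frac\rho\eps+E\big[\Delta^2m(0);\,0\in A\big]\le\frac\rho\eps+C\rho\sqrt\Lambda.
\]
So $\rho\ge c\eps p$ or $\rho\sqrt\Lambda\ge cp$. In the second case $\rho\ge cp^2$, and hence $\Lambda\le C\log(\ee/p)$. This gives the lower bound in \eqref{e:contacts}.

\emph{Step 3: The height}\\
Convexity of $\log Z_\T^{\eps,p}$ and $\log Z_\T^{0,p}$ in $p$ implies
\[
\ell_N(0,2p)-\frac1p\Phi_N(\eps,2p)\le\ell_N(\eps,p)\le\ell_N(0,p/2)+\frac2p\Phi_N(\eps,p/2).
\]
Now \eqref{e:helfrich} follows from Lemma~\ref{l:hardwall} and \eqref{e:wet}, provided that $p\le c\,\delta^C$ with suitable constants.
\end{proof}

\subsection{Upper bound for the height}
\begin{proof}[Proof of \eqref{e:localised}]
Write $f=f(\eps)>0$. Since $\ell_N$ is non-increasing in $p$, we may take $p=N^{-2}$. By \eqref{e:finiteorder} it suffices to show that $Em(0)\le Cf^{-2/\sigma}$ for large $N$.

\emph{Step 1: Filling a hole}\\
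Let $Q$ be a cube of side $L\in[C,N/10]$, and let $\Omega$ be the event of Lemma~\ref{l:cut} for this cube. With $D=\T\setminus(Q^-\cup\partial Q)$, that lemma bounds the contribution of $\Omega\cap\{A\cap Q=\emptyset\}$ to $Z_\T^{\eps,p}$ by $\exp(CL^{n-\sigma})Z_D^{\eps,p}Z_{Q^-}^{0,0}$. On the other hand,
\[
Z_\T^{\eps,p}\ge\eps_c^{|\partial Q|}Z_D^{\eps,p}Z_{Q^-}^{\eps,p}\ge\exp(-CL^{n-\sigma})Z_D^{\eps,p}Z_{Q^-}^{\eps,0},
\]
where we used Jensen's inequality, \eqref{e:boxheight} and $p\le L^{-2}$. By \eqref{e:rate} there is $L_0=Cf^{-1/\sigma}$, which we may take as large as any given constant, such that
\begin{equation}\label{e:hole}
P(\Omega\cap\{A\cap Q=\emptyset\})\le\exp(CL^{n-\sigma}-fL^n)\le\ee^{-L}\quad\text{for }L\ge L_0.
\end{equation}
By \eqref{e:borell} and \eqref{e:BL},
\begin{equation}\label{e:Omega}
\mu_A(\Omega^c)\le L^{-n-2\sigma}\sum_{3Q}\big(1+|\Delta m|^2\big)+CL^{-n-4+\alpha/2}\sum_{3Q}m^2.
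\end{equation}
If $A=\emptyset$, then $m\le CN^{2/3}$ by Lemma~\ref{l:hardwall}. Taking $L=\lfloor N/10\rfloor$, we see that $P(A=\emptyset)\le2\ee^{-L}$ for large $N$. So this event contributes $o(1)$ to $Em(0)$. From now on all expectations are restricted to $\{A\ne\emptyset\}$, and $d$, $e$, $m$ are evaluated at $0$.

\emph{Step 2: The distance to the contact set}\\
For dyadic $L\ge L_0$ let $b_L=P(100L\le d<200L)$. We apply \eqref{e:hole} and \eqref{e:Omega} to a cube of side $L$ that contains $0$, and obtain
\[
b_L\le\ee^{-L}+CL^{-2\sigma}b_L+CL^{\alpha/2}E\big[e;\,90L\le d\le210L\big].
\]
The second term on the right can be absorbed. We multiply by $L^4$, sum over $L$ and use Proposition~\ref{p:cacc} ii). Since $p\,d^{\alpha+\zeta}\le1$, this gives
\[
Ed^4\le CL_0^4+CE\big[d^{4+\alpha/2}e\big]\le CL_0^4+CEd^{4-\alpha/2}.
\]
As $d\le N$, these moments are finite, and Young's inequality yields $Ed^4\le CL_0^4$. A last application of Proposition~\ref{p:cacc} ii) gives $Em^2\le E[d^4e]\le CEd^4\le CL_0^4$. This proves \eqref{e:localised} and completes the proof of Theorem~\ref{t:main}.
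\end{proof}

\end{document}
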